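# A short proof of Bollobás's conjecture on packing the largest trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Żak proved that, for fixed $k$ and large $n$, trees of orders $n,n-1,\dots,n-k+1$ pack into $K_n$, provided each has enough leaves or a long enough pendant path. We give a short, deterministic and self-contained proof. It needs no hypothesis on the trees, so it also reproves Bollobás's conjecture, first established by Janzer and Montgomery. The tools are greedy colouring, greedy embedding and the exchange of two vertices.

## 1. Introduction

Graphs *pack* into $K_n$ if $K_n$ contains pairwise edge-disjoint copies of them. The tree packing conjecture of Gyárfás [7] says that any trees of orders $1,2,\dots,n$ pack into $K_n$. Bollobás [3] conjectured that, for fixed $k$ and large $n$, at least the $k$ largest of these trees pack.

**Previous results.** Hobbs, Bourgeois and Kasiraj [8] settled the case $k=3$. Balogh and Palmer [2] packed the $n^{1/4}/10$ largest trees, for large $n$, when none is a star. Żak [11] proved the following theorem, which allows stars and implies the case $k\le5$.

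> **Żak's theorem.** Let $n$ be sufficiently large in terms of $k$. For $1\le j\le k$, let $T_j$ be a tree of order $n-j+1$ that has $k-j$ leaves or a pendant path of order $k-j$. Then $T_1,\dots,T_k$ pack into $K_n$.

Cisiński and Żak [6] reached $k=7$. Janzer and Montgomery [9] proved Bollobás's conjecture in the much stronger range $k\le\varepsilon n$, for an absolute constant $\varepsilon>0$. Allen et al. [1] proved Gyárfás's conjecture for large $n$ when all degrees are at most $cn/\log n$. A proof of the whole of Gyárfás's conjecture is claimed in the preprint [4]. We have not verified that claim, and later work [5] still treats the statement as a conjecture.

**What is new.** Our contribution is a short proof of the following statement, which contains Żak's theorem.

**Theorem 1.** *Let $k\ge1$ and $n\ge10^9k^5$. Any trees $T_1,\dots,T_k$ with $|T_j|=n-j+1$ pack into $K_n$.*

Żak's proof uses a probabilistic lemma, two embedding procedures of four and five stages, Hall's theorem, a packing theorem of Brandt, and a refinement of the Gyárfás–Lehel theorem on paths and stars. Janzer and Montgomery use an intricate scheme that embeds path-like trees in pairs, and a separate method for trees with many leaves. We use none of these tools. We do not recover the linear range of [9].

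Two devices, which we believe are new, account for the simplification.

1. We colour the future star centres greedily, so that all edges inside a colour class are still available. A tree can then pass through a class at the price of skipping one of its vertices (Section 2, Step 1).
2. A red–blue rule places the high-degree vertices of all trees at once, without conflicts (Section 3, Step B).

**Ideas taken from earlier work.** Reserving stars for star-like trees, and ordering their centres from left to right, follow [9]. The distinction between many leaves and a long path of degree-two vertices is standard, and leaf removal goes back to [7]. Covering the high-degree vertices of one tree by low-degree vertices of the others appears in [2, 11]. Degeneracy of the graph of used edges also plays a role, for three trees, in [5]. The exchange in Step C is that of Sauer and Spencer [10].

We write $|F|$ and $e(F)$ for the numbers of vertices and edges of $F$. The proof has one lemma, proved in Section 3.

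**Lemma 2.** *Let $N\ge10^8k^5$ and $p\le k$. Let $F_1,\dots,F_p$ be vertex-disjoint forests, each with at most $N$ vertices and maximum degree at most $5N/6$. Let $X_i\subseteq V(F_i)$ with $|X_i|\le2k$. Then every injection $X_1\cup\dots\cup X_p\to V(K_N)$ extends to a packing of $F_1,\dots,F_p$ into $K_N$.*

## 2. Proof of Theorem 1

Call a tree *starlike* if it has a vertex of degree at least $4n/5$. List the starlike trees as $S_1,\dots,S_s$ and the others as $P_1,\dots,P_p$, each list in decreasing order of size. Let $b_i$ be the number of starlike trees larger than $P_i$. Counting the trees larger than a given one yields

$$
|P_i|=n-b_i-(i-1),\qquad e(S_t)=n-t-|\{i:b_i<t\}|. \tag{1}
$$

Let $V(K_n)=\{1,\dots,n\}$, and call $1,\dots,s$ the *centres*. Initially, centre $t$ *owns* the $n-t$ edges $tu$ with $u>t$. We will embed each $P_i$ at a net cost of at most one edge to each centre $t>b_i$. By (1), centre $t$ will then still own a star as large as $S_t$.

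### Step 1. Covering the centres

A centre may *spend* an edge, which then becomes part of some $P_i$ and has no owner. It may also *give* an edge to that edge's other end. An edge that has been spent or given is *touched*. No edge will be touched twice.

We work in rounds $i=1,\dots,p$. In round $i$ we choose a set $A_i\subseteq V(P_i)$ and place it injectively on centres greater than $b_i$. Let $X_i$ be the set of vertices of $P_i-A_i$ with a neighbour in $A_i$. We place $X_i$ on distinct non-centres not used in earlier rounds, so all edges at these host vertices are untouched. The images of the edges meeting $A_i$ are then spent by their owners.

Round $i$ will have the following properties.

- **(a)** At most $i-1$ centres greater than $b_i$ receive no vertex of $A_i$. Also $|X_i|\le2k$, so there are enough non-centres for all rounds.
- **(b)** The number of edges owned by centre $t$ falls by at most one if $t>b_i$, and is unchanged otherwise.
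- **(c)** For each centre $t$, at most one edge $tu$ with $t<u\le s$ is touched during the round.

**Case 1: $P_i$ has at least $k$ leaves.** Place one leaf on each centre $t>b_i$. Each such centre spends one edge, which goes to a non-centre. Thus (a)–(c) hold.

**Case 2: $P_i$ has fewer than $k$ leaves.** Then $P_i$ has fewer than $2k$ vertices of degree other than two, and its vertices of degree two form fewer than $2k$ paths. Hence it contains a path $Q$ on $k+1$ vertices, all of degree two in $P_i$.

Consider the graph of touched edges on the centres $b_i+1,\dots,s$. By (c) for the earlier rounds, each vertex has at most $i-1$ larger neighbours in this graph. Colour it greedily, from the largest vertex down. This partitions these centres into $i$ classes $C_1,\dots,C_i$, some possibly empty, such that **every edge inside a class is untouched**.

*The first class.* Write $C_1=\{t_1<\dots<t_r\}$. For $h=1,\dots,r$, choose a leaf $x_h$ of the tree $P_i-\{x_1,\dots,x_{h-1}\}$ and place it on $t_h$.

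*The other classes.* The graph $P_i-\{x_1,\dots,x_r\}$ is a tree, so what remains of $Q$ is a path $Q'$. It satisfies

$$
|Q'|\ge k+1-r\ge 1+|C_2|+\dots+|C_i|.
$$

For each class $C$ among $C_2,\dots,C_i$ with $|C|\ge2$, choose a segment of $|C|-1$ consecutive vertices of $Q'$. By the inequality, we can make these segments disjoint, with each preceded and followed on $Q'$ by a vertex in no segment. If $C=\{u_0<u_1<\dots<u_m\}$, place its segment on $u_1,\dots,u_m$ in order, and **let $u_0$ give the edge $u_0u_1$ to $u_1$**. Do nothing with the classes among $C_2,\dots,C_i$ that have at most one element.

Let $A_i$ consist of $x_1,\dots,x_r$ and the segments. Every edge to be spent lies inside a class or ends at the image of a vertex of $X_i$. None of them is a given edge $u_0u_1$, since $P_i$ skips $u_0$. So no edge is touched twice.

We now count the cost to each centre.

- The vertex $x_h$ has exactly one neighbour outside $\{x_1,\dots,x_{h-1}\}$. This neighbour is a later $x_{h'}$ or lies in $X_i$. So each centre in $C_1$ spends exactly one edge.
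- A segment and its two neighbours are mapped to a path $y\,u_1\cdots u_m\,y'$, where $y$ and $y'$ are non-centres. So $u_0$ gives one edge, $u_1$ receives one and spends two, and each of $u_2,\dots,u_m$ spends one.

This proves (b). It also proves (c), because the edge $u_1y$ goes to a non-centre. No centre spends more than two edges, so $|X_i|\le2k$. Finally, no centre of $C_1$ is skipped, and at most one centre of each other class is. This proves (a).

### Step 2. Completing $P_1,\dots,P_p$

Put $N=n-s$ and $F_i=P_i-A_i$. By (1) and (a),

$$
|F_i|\le\bigl(n-b_i-(i-1)\bigr)-\bigl(s-b_i-(i-1)\bigr)=N.
$$

Also $N\ge10^8k^5$, and the maximum degree of $F_i$ is less than $4n/5\le5N/6$. By Lemma 2, the placement of $X_1\cup\dots\cup X_p$ extends to a packing of the forests $F_i$ on the non-centres. Together with Step 1, this packs $P_1,\dots,P_p$ without using any edge that is still owned.

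By (1) and (b), centre $t$ still owns at least $e(S_t)$ edges, all incident with $t$. We therefore have a packing of all $k$ trees, except that each $S_t$ has been replaced by a star of the same order.

### Step 3. Restoring the starlike trees

We replace the stars one at a time. Consider the star standing for $S_t$, and let $G$ be the union of the other $k-1$ trees in the current packing. Since $e(G)<kn$, fewer than $n/2$ vertices have $G$-degree at least $4k$. The star has at least $n-k$ leaves. Hence a set $L$ of at least $n/2-k$ of its leaves have $G$-degree less than $4k$.

Let $z$ be a vertex of degree at least $4n/5$ in $S_t$. The forest $S_t-z$ has fewer than $n/5$ edges, and so fewer than $2n/5$ non-isolated vertices. Order these so that each has at most one earlier neighbour. Embed them greedily into $L$, avoiding the edges of $G$. This is possible because at each step fewer than $2n/5+4k\le|L|$ vertices are forbidden.

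Place the isolated vertices of $S_t-z$ on the remaining leaves of the star, and place $z$ on its centre. The edges at $z$ become edges of the star, so they also avoid $G$. After all $s$ replacements we have the required packing. ∎

## 3. Proof of Lemma 2

Add isolated vertices so that every forest has exactly $N$ vertices.

### Step A. Colouring the forests

**Claim.** *Each $F_i$ has a red–blue vertex colouring and an independent set $I_i$, disjoint from $X_i$, such that:*

- *$I_i$ contains at least $N/40$ vertices of each colour;*
- *each vertex of $I_i$ has degree at most $100$ and has the same colour as all its neighbours.*

Choose a vertex $c$ such that each component of $F_i-c$ has at most $N/2$ vertices. A centroid of any tree on $V(F_i)$ containing $F_i$ will do. Collect components until their union first has at least $N/4$ vertices. This splits $V(F_i)\setminus\{c\}$ into sets $Y$ and $Z$, each of size at least $N/4-1$, with no edges between them.

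The vertex $c$ has at least $N/6-1$ non-neighbours in $Y\cup Z$. By symmetry, we may assume that the set $Y'$ of its non-neighbours in $Y$ has size at least $N/12-1$. Colour $Y$ red and $Z\cup\{c\}$ blue. Every vertex of $Y'\cup Z$ then has the same colour as all its neighbours.

Remove from $Y'$ and $Z$ the vertices of $X_i$ and the vertices of degree greater than $100$. There are fewer than $N/50$ of the latter. Since forests are bipartite, each of the two remaining sets contains an independent set of size at least

$$
\tfrac12\left(\tfrac N{12}-1-2k-\tfrac N{50}\right)\ge\tfrac N{40}.
$$

The union of these two independent sets is the required $I_i$.

### Step B. Placing the vertices of high degree

Put $D=\sqrt{N/(100k)}$, so $D>100$. Let $H_i$ be the set of vertices of degree greater than $D$ in $F_i$. Then

$$
|H_i|\le 2N/D=20\sqrt{kN}\le N/(500k^2).
$$

For every $i\ne j$ and every $h\in H_j$, choose a *partner* $h^i\in I_i$. Choose all partners distinct, subject to the following rule:

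$$
h^i\text{ has the same colour as }h\in H_j\text{ if }i<j,\text{ and the opposite colour if }i>j. \tag{2}
$$

This is possible because each forest needs at most $N/(500k)$ partners.

Let $U_i$ consist of $X_i$, $H_i$ and all neighbours of partners in $F_i$. Then $U_i\cap I_i=\emptyset$, and

$$
|U_i|\le 2k+\frac N{500k^2}+100\cdot\frac N{500k}\le\frac Nk .
$$

We can therefore extend the given injection to an injection $U_1\cup\dots\cup U_p\to V(K_N)$. Then place each partner $h^i$ on the same host vertex as $h$. Call all vertices placed so far *fixed*. The placement is injective on each forest.

**Claim.** *Two edges of different forests, with all their ends fixed, have different images.*

Suppose that such edges of $F_i$ and $F_j$ coincide, where $i<j$. Partners are pairwise non-adjacent, so the first edge has an end $x\in U_i$ and the second has an end $y\in U_j$. The vertices $x$ and $y$ lie on different ends of the host edge. A fixed vertex of $F_i$ that shares its place with $y$ must be the partner $y^i$, and similarly for $x$. So the two edges are $xy^i$ and $yx^j$.

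A partner has the same colour as its neighbours, and $y^i$ has the colour of $y$ by (2). Hence $x,\ y^i,\ y,\ x^j$ all have the same colour. But $x$ and $x^j$ have opposite colours by (2). This contradiction proves the claim.

### Step C. Exchanging two vertices

Extend the placement of the fixed vertices to bijections $V(F_i)\to V(K_N)$, and identify each forest with its image. Choose the extensions to minimise

$$
\Phi=\sum_{i<j}|E(F_i)\cap E(F_j)|.
$$

Suppose that $\Phi>0$. By Step B, some forest $F=F_i$ shares an edge $uu'$ with another forest, where $u$ is not fixed in $F$. Let $G$ be the union of the forests other than $F$. We make two observations.

**(i)** *We have $d_F(u)\le D$. Moreover, $u$ and all its $F$-neighbours have $G$-degree at most $kD$.*

The first statement holds because $u\notin H_i$. A host vertex of $G$-degree greater than $kD$ carries some $h\in H_j$ with $j\ne i$, so in $F$ it is the partner $h^i$. Since $u$ is not fixed in $F$, it is neither a partner nor a neighbour of one in $F$.

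**(ii)** *All $G$-neighbours of $u$ that lie in $H_i$ have the same colour in $F$.*

Let $h\in H_i$ with $uh\in E(F_j)$, where $j\ne i$. The vertex $y$ of $F_j$ placed at $u$ is adjacent to the partner $h^j$. So $y\in U_j$, and $y$ has the colour of $h^j$. The sets $U_1,\dots,U_p$ have disjoint images, so $u$ determines both $j$ and $y$. By (2), it determines the colour of $h$.

By symmetry, assume that all the vertices in (ii) are red. Let $J$ be the set of blue vertices of $I_i$. Call $v\in J$ *bad* if there is a walk $u\,w\,v$ with one edge in $F$ and the other in $G$.

- By (i), at most $D\cdot kD$ such walks have $uw\in E(F)$ and $wv\in E(G)$.
- Suppose that $uw\in E(G)$ and $wv\in E(F)$. Then $w$ is blue, since it is an $F$-neighbour of $v\in J$. By (ii), $w\notin H_i$, so $d_F(w)\le D$. By (i), there are at most $kD\cdot D$ such walks.

Thus at most $2kD^2=N/50$ vertices of $J$ are bad. At most $N/500$ vertices of $J$ are fixed in $F$, since these must be partners. As

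$$
|J|\ge\frac N{40}>\frac N{50}+\frac N{500}+2,
$$

some $v\in J\setminus\{u,u'\}$ is neither bad nor fixed in $F$.

Exchange the positions of $u$ and $v$ in $F$. No fixed vertex moves. The only edges whose images change are those with exactly one end in $\{u,v\}$. Since $v$ is not bad, each of these moves to an edge outside $G$. One of them is the shared edge $uu'$, so $\Phi$ decreases. This contradicts minimality. Hence $\Phi=0$, and the forests are packed. ∎
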